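# A Leibniz rule for pushout products, and a short proof that congruences of an ∞-topos multiply

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anel, Biedermann, Finster and Joyal proved that the acyclic product of two congruences of an ∞-topos is a congruence, so that left-exact localizations can be multiplied like ideals. We give a short proof, with no smallness hypothesis, using only standard facts from Lurie's *Higher Topos Theory*. The main point is a Leibniz rule: the diagonal of $f\square g$ is built from $\Delta f\square g$ and $f\square\Delta g$ by two cobase changes, one base change and one pushout.

## 1. Introduction

### The theorem

Let $\mathcal E$ be an ∞-topos (a *logos* in [III]) and $\mathcal E^\to$ its arrow category. Classes of maps are closed under isomorphism, and colimits are small.

Consider a class of maps that contains the isomorphisms and is closed under composition and under colimits in $\mathcal E^\to$. It is

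- **acyclic** if it is also closed under base change;
- a **congruence** if it is also closed under finite limits in $\mathcal E^\to$.

Write $\Sigma^a$ for the smallest acyclic class containing $\Sigma$. A congruence is *of small generation* if it is the smallest congruence containing some set of maps.

The diagonal of $f:X\to B$ is $\Delta f:X\to X\times_BX$. The pushout product of $f$ with $g:Y\to C$ is
$$f\square g:\ (X\times C)\sqcup_{X\times Y}(B\times Y)\longrightarrow B\times C .$$
We apply $\Delta$ and $\square$ to classes elementwise. The **acyclic product** of two acyclic classes is
$$\mathcal A\cdot\mathcal B=(\mathcal A\square\mathcal B)^a .$$
A *⊗-frame* is a (possibly large) complete lattice with a commutative monoid structure that distributes over suprema and whose unit is the top element.

**Theorem** (Anel–Biedermann–Finster–Joyal [III]).

1. *The acyclic product of any two congruences is a congruence.*
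2. *The acyclic classes form a ⊗-frame, and the congruences form a sub-⊗-frame. In particular, the poset of congruences is symmetric monoidal closed.*
3. *The unit is of small generation, and the product and internal hom preserve congruences of small generation. Hence the poset of accessible left-exact localizations of $\mathcal E$ is symmetric monoidal closed.*

This covers Theorem 3.3.3 of [III], its main result, and the form stated there as Theorem A. The substance is part 1.

### Previous work

The proof in [III] works with the *décalage* $\mathsf D(\mathcal A)=\{f\mid f,\Delta f\in\mathcal A\}$. It has five ingredients.

- (a) $\mathsf D(\mathcal A)$ is acyclic. This is the central result of [I]. Anel and Leena Subramaniam [AS] obtain the resulting criterion for left exactness by a plus-construction.
- (b) The suspension $\mathsf S(\mathcal A)$, generated by the codiagonals of $\mathcal A$, equals $\mathsf D(\mathcal A)\cap\mathsf{Surj}$. The proof uses fiberwise orthogonality, Čech nerves and orthogonality of simplicial objects [III, §§2.2.5, 2.3.3].
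- (c) Every acyclic class is the supremum of its surjective part and its monogenic part $\mathcal A^{\rm mono}$ [II].
- (d) $\mathsf D(\mathcal A)=\mathsf S(\mathcal A)\vee\mathcal A^{\rm mono}$ [III, §2.3.3].
- (e) Monogenic parts are compatible with products [III, §2.2.3 and Proposition 3.3.1].

Expanding $\mathsf D(\mathcal A)\cdot\mathsf D(\mathcal B)$ into four terms then shows that $\mathsf D$ is lax monoidal, and part 1 follows. This is the only proof of the full theorem that I know of, and it is the one cited in the 2026 paper [TM].

There is also a precursor in homotopy type theory. Uemura [U, §2.2] credits Finster [F] with showing that if the nullifications at two small families of types are left exact, then so is the nullification at their joins. I know [F] only through this report. I therefore cannot compare proofs with it, and I claim no priority over it for type-theoretic forms of the arguments below.

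### What is new

The contribution is the proof, which consists of two lemmas.

**Lemma A (Leibniz rule).** *Let $f,g$ be any maps. An acyclic class that contains $\Delta f\square g$ and $f\square\Delta g$ contains $\Delta(f\square g)$.*

**Lemma B.** *Let $\Sigma$ be any class of maps. An acyclic class that contains $\Sigma$ and $\Delta\Sigma$ contains $\Delta(\Sigma^a)$.*

Lemma A is proved with one diagram of two squares. It replaces all of (b)–(e) and the four-term expansion. It does not appear in [III], where the indirect approach is motivated by the lack of a relation between diagonals and pushout products (see the opening of §3.3 there).

Lemma B is a restatement of (a), so it is not new. We prove it in full, so that no difficulty is left in a citation. The idea of applying descent to the maps along which pullback of null objects is an equivalence comes from [I]. We shorten that argument by inverting pullback with its right adjoint, a device used for monomorphisms in [RSS, Corollary 3.12]. As a result, the theory of modalities is not needed.

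The whole proof uses no surjections, monomorphisms, suspensions or simplicial objects, and assumes no result of [I], [II] or [III].

## 2. Preliminaries

Parts 1 and 2 use three standard facts about $\mathcal E$.

**Universality** [HTT, 6.1.0.6]. For $p:X\to Y$, the pullback functor $p^*:\mathcal E_{/Y}\to\mathcal E_{/X}$ preserves colimits. It has adjoints $p_!\dashv p^*\dashv p_*$, where $p_!$ is composition with $p$.

**Descent** [HTT, 6.1.3.9]. If $X=\operatorname{colim}X_i$, then pullback induces an equivalence $\mathcal E_{/X}\simeq\lim\mathcal E_{/X_i}$.

**Small object argument** [HTT, 5.5.5.7 and 5.2.8.11]. A map $P\to Q$ is *left orthogonal* to $Z\to B$ if $\operatorname{Map}_B(Q,Z)\to\operatorname{Map}_B(P,Z)$ is invertible for every map $Q\to B$. For a *set* of maps $S$, the double orthogonal ${}^\perp(S^\perp)$ is the smallest class that contains $S$ and the isomorphisms and is closed under composition, cobase change and colimits.

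We also need four elementary observations.

**(E1)** *Acyclic classes are closed under cobase change.* The cobase change of $f:X\to Y$ along $X\to X'$ is the pushout of $f\leftarrow 1_X\to 1_{X'}$ in $\mathcal E^\to$. In particular ${}^\perp(S^\perp)\subseteq S^a$ for every set $S$.

**(E2)** *The congruences are the acyclic classes closed under diagonals.* The base change of $f:X\to Y$ along $Y'\to Y$ is the pullback of $f\to1_Y\leftarrow1_{Y'}$, and $\Delta f$ is the pullback of $1_X\to f\leftarrow 1_X$. This gives one direction.

Conversely, the terminal object of $\mathcal E^\to$ is an isomorphism. The pullback of $a:X\to X'$ and $b:Y\to Y'$ over $c:Z\to Z'$ is the composite
$$X\times_ZY\to X\times_{Z'}Y\to X'\times_{Z'}Y\to X'\times_{Z'}Y'$$
of base changes of $\Delta c$, $a$ and $b$.

**(E3)** *Pasting.* The *gap map* of a square is the map from the pushout to the last vertex. For two adjacent squares with rows $P_0\to P_1\to P_2$ and $Q_0\to Q_1\to Q_2$, the gap map of the rectangle factors as
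$$Q_0\sqcup_{P_0}P_2\longrightarrow Q_1\sqcup_{P_1}P_2\longrightarrow Q_2 .$$
The first map is a cobase change of the gap map of the left square. The second is the gap map of the right square.

**(E4)** *Graphs.* Fix $p:M\to B$. The *graph* of $t:T\to M$ is
$$\gamma_t=(1,t):T\longrightarrow T\times_BM ,$$
the unit of $p_!\dashv p^*$. The graph of $1_M$ is $\Delta p$. By universality, the functor $\gamma:\mathcal E_{/M}\to\mathcal E^\to$ preserves colimits. It sends each morphism $t'\to t$ to a cartesian square, because $\gamma_{t'}$ is the pullback along $T'\to T$ of the section $\gamma_t$ of $T\times_BM\to T$. In particular, every graph is a base change of $\Delta p$.

## 3. Proof of Lemma A

The idea is that $f\square g$ is a fiberwise join $U*V$, and a point of $U*V$ that comes from a point $u$ of $U$ is the map $u*V:\ 1=1*V\to U*V$.

Let $f:X\to B$ and $g:Y\to C$, and let $\mathcal A$ be an acyclic class containing $\Delta f\square g$ and $f\square\Delta g$. Work in the slice over $B\times C$, and write products in this slice by juxtaposition. Put $U=X\times C$ and $V=B\times Y$. Then $UV=X\times Y$, and $f\square g$ is the structure map of
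$$M=U\sqcup_{UV}V .$$

Let $i,j,k$ be the maps from $U,V,UV$ to $M$. By (E4), $\Delta(f\square g)$ is the pushout of
$$\gamma_i\longleftarrow\gamma_k\longrightarrow\gamma_j$$
in $\mathcal E^\to$, and $\gamma_k$ is a base change of $\gamma_i$. So it suffices to show that $\gamma_i$ and $\gamma_j$ lie in $\mathcal A$.

Consider the diagram
$$
\begin{array}{ccccc}
UV&\xrightarrow{\ \Delta_UV\ }&UUV&\xrightarrow{\ \mathrm{pr}_{13}\ }&UV\\[2pt]
\big\downarrow{\scriptstyle \mathrm{pr}_1}&&\big\downarrow{\scriptstyle \mathrm{pr}_{12}}&&\big\downarrow{\scriptstyle Uj}\\[2pt]
U&\xrightarrow{\ \ \Delta_U\ \ }&UU&\xrightarrow{\ \ Ui\ \ }&UM .
\end{array}
$$

- The left square has gap map $\Delta f\square g$, since $UU=(X\times_BX)\times C$ and $UUV=(X\times_BX)\times Y$.
- The right square is a pushout, being the product of $U$ with the pushout defining $M$.
- The top composite is the identity. So the gap map of the rectangle is the bottom composite, which is $\gamma_i$.

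By (E3), $\gamma_i$ is a cobase change of $\Delta f\square g$. Symmetrically, $\gamma_j$ is a cobase change of $f\square\Delta g$. Both lie in $\mathcal A$ by (E1). ∎

## 4. Proof of Lemma B

Let $\mathcal A$ be an acyclic class containing $\Sigma\cup\Delta\Sigma$. The union of the classes $S^a$, over all small subsets $S\subseteq\Sigma$, is acyclic, because each closure operation has only a set of inputs. This union is therefore $\Sigma^a$, and we may assume that $\Sigma$ is a set.

Let $\Theta\subseteq\mathcal A$ be the class of all base changes of maps in $\Sigma\cup\Delta\Sigma$. Call $Z\in\mathcal E_{/X}$ *null* if $\operatorname{Map}_X(-,Z)$ inverts every map over $X$ that lies in $\Theta$. Equivalently, $Z\to X$ lies in $\Theta^\perp$. Let $N(X)\subseteq\mathcal E_{/X}$ be the full subcategory of null objects.

For any $p:X\to Y$, the functors $p_!$ and $p^*$ preserve $\Theta$. Hence their right adjoints $p^*$ and $p_*$ preserve null objects. Put
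$$\mathcal W=\{\,p:X\to Y\mid p^*:N(Y)\to N(X)\text{ is an equivalence}\,\}.$$
This class contains the isomorphisms and has the two-out-of-three property.

**Step 1. Every base change $p:X\to Y$ of a map in $\Sigma$ lies in $\mathcal W$.**

Diagonals commute with base change, so both $p$ and $\Delta p$ lie in $\Theta$. Let $Z\in N(Y)$ and $Z'\in N(X)$. Map a test object $T$ of the appropriate slice into the unit $Z\to p_*p^*Z$ and into the counit $p^*p_*Z'\to Z'$. By adjunction, the resulting maps are
$$\operatorname{Map}_Y(T,Z)\to\operatorname{Map}_Y(p_!p^*T,Z),\qquad
\operatorname{Map}_X(p^*p_!T,Z')\to\operatorname{Map}_X(T,Z').$$
The first is restriction along the projection $p_!p^*T\to T$, a base change of $p$. The second is restriction along the graph $T\to p^*p_!T$, a base change of $\Delta p$ by (E4). Both are invertible because $Z$ and $Z'$ are null. By Yoneda, the unit and counit are invertible.

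**Step 2. $\mathcal W$ is closed under colimits.**

Let $X=\operatorname{colim}X_i$, with maps $e_i:X_i\to X$. Descent gives
$$\operatorname{Map}_X(T,Z)\simeq\lim\operatorname{Map}_{X_i}(e_i^*T,e_i^*Z).$$
Since each $e_i^*$ preserves $\Theta$, the object $Z$ is null if every $e_i^*Z$ is null. The converse was noted above. So descent restricts to an equivalence $N(X)\simeq\lim N(X_i)$. The claim follows because a limit of equivalences is an equivalence.

**Step 3. $\mathcal W\subseteq\mathcal A$.**

Let $p:X\to Y$ lie in $\mathcal W$, let $Z\in N(B)$, and let $b:Y\to B$. The restriction $\operatorname{Map}_B(Y,Z)\to\operatorname{Map}_B(X,Z)$ is the action of $p^*$ on maps from $1_Y$ to $b^*Z$. Both objects are null, so this restriction is invertible. Thus $p\in{}^\perp(\Theta^\perp)$.

Choose a set of objects of which every object of $\mathcal E$ is a colimit. The maps in $\Theta$ with codomain in this set form a set $S$, up to isomorphism. By universality, every map in $\Theta$ is a colimit of maps in $S$, so $\Theta^\perp=S^\perp$. The small object argument and (E1) now give $p\in S^a\subseteq\mathcal A$.

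**Conclusion.**

The maps all of whose base changes lie in $\mathcal W$ form an acyclic class. Indeed, a base change of a composite is a composite of base changes. Likewise, by universality, a base change of a colimit is a colimit of base changes, to which Step 2 applies. By Step 1 this class contains $\Sigma$, so it contains $\Sigma^a$.

Hence, for $f:X\to Y$ in $\Sigma^a$, the projection $X\times_YX\to X$ lies in $\mathcal W$. By two-out-of-three, so does its section $\Delta f$. By Step 3, $\Delta f\in\mathcal A$. ∎

Taking $\mathcal A=\Sigma^a$ and using (E2), we obtain:
$$\text{if }\ \Delta\Sigma\subseteq\Sigma^a,\ \text{ then }\Sigma^a\text{ is a congruence.}\tag{$*$}$$

## 5. Proof of the theorem

### Part 1

Let $\mathcal J,\mathcal K$ be congruences, $f\in\mathcal J$ and $g\in\mathcal K$. By (E2), both $\Delta f\square g$ and $f\square\Delta g$ lie in $\mathcal J\square\mathcal K$. By Lemma A, $\Delta(f\square g)\in(\mathcal J\square\mathcal K)^a$. By $(*)$, $(\mathcal J\square\mathcal K)^a$ is a congruence. ∎

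### Part 2

The remaining parts are formal. The ⊗-frame of acyclic classes is constructed as in [III, §§3.1–3.2], and we include the argument for completeness.

Since $\times$ preserves colimits in each variable, so does $\square$. It is associative and commutative up to isomorphism, with unit $0\to1$. For an acyclic class $\mathcal A$ and any class $\Sigma$, the class
$$\Sigma\backslash\mathcal A=\{g\mid u\square g\in\mathcal A\text{ for all }u\in\Sigma\}$$
is acyclic, for the following reasons.

- The functor $u\square-$ preserves colimits and sends invertible maps to invertible maps.
- It sends base changes of $g$ to base changes of $u\square g$, by universality.
- By (E3), $u\square(hg)$ is a cobase change of $u\square g$ followed by $u\square h$.

Applying this once in each variable, with $\mathcal A=(\Sigma\square\Gamma)^a$, gives
$$\Sigma^a\cdot\Gamma^a=(\Sigma\square\Gamma)^a\tag{$**$}$$
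for all classes $\Sigma,\Gamma$. Thus the acyclic product is associative and commutative, and distributes over the suprema $\bigvee\mathcal A_i=(\bigcup\mathcal A_i)^a$.

Its unit is $\{0\to1\}^a$. This class contains each map $0\to X$, by base change. It therefore contains every map $X\to Y$, which is the pushout of $(0\to Y)\leftarrow(0\to X)\to1_X$. So the unit is the top element, and the acyclic classes form a ⊗-frame.

The class of all maps is a congruence, and congruences are closed under products by part 1. They are closed under suprema by $(*)$, since a union of congruences is closed under diagonals. So they form a sub-⊗-frame.

The internal hom is explicitly
$$[\mathcal J,\mathcal K]=\{g\mid \Delta^ng\in\mathcal J\backslash\mathcal K\text{ for all }n\ge0\}.$$
Indeed, by (E2) this class contains every congruence contained in $\mathcal J\backslash\mathcal K$. By $(*)$, its acyclic closure is one such congruence. So $[\mathcal J,\mathcal K]$ is the largest congruence $\mathcal I$ with $\mathcal J\cdot\mathcal I\subseteq\mathcal K$. ∎

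### Part 3

Here we use two more standard facts.

- Sending a localization to the class of maps it inverts identifies accessible left-exact localizations with congruences of small generation [HTT, §§5.5.4, 6.2.1].
- Accessible categories and accessible functors are closed under small limits [HTT, 5.4.7.3].

By $(*)$, the congruence generated by a set is the acyclic closure of that set together with its iterated diagonals. So a congruence is of small generation exactly when it equals $S^a$ for a set $S$. The unit has this form. If $\mathcal J=S^a$ and $\mathcal K=T^a$ are congruences with $S,T$ sets, then $\mathcal J\cdot\mathcal K=(S\square T)^a$ by $(**)$.

Let $L$ be the localization corresponding to $\mathcal K$. By $(**)$, $\mathcal J\backslash\mathcal K=S\backslash\mathcal K$. So $g\in[\mathcal J,\mathcal K]$ exactly when
$$L(s\square\Delta^ng)\ \text{ is invertible for all }s\in S,\ n\ge0 .$$
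These expressions form a small family of accessible functors of $g$. Hence $[\mathcal J,\mathcal K]$ is an accessible full subcategory of $\mathcal E^\to$. It is therefore generated under colimits by a set of maps, and so is of small generation. ∎

## 6. The rule for arbitrary acyclic classes

The two lemmas prove slightly more than part 1. For an acyclic class $\mathcal A$, put $d\mathcal A=(\mathcal A\cup\Delta\mathcal A)^a$.

**Corollary.** *For all acyclic classes $\mathcal A,\mathcal B$,*
$$d(\mathcal A\cdot\mathcal B)\ \subseteq\ (d\mathcal A\cdot\mathcal B)\vee(\mathcal A\cdot d\mathcal B).$$

*Proof.* The right side is acyclic and contains $\mathcal A\square\mathcal B$. It contains $\Delta(\mathcal A\square\mathcal B)$ by Lemma A, and hence $\Delta(\mathcal A\cdot\mathcal B)$ by Lemma B. ∎

Part 1 is the case $d\mathcal A=\mathcal A$ and $d\mathcal B=\mathcal B$.

## References

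[I] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left-exact localizations of ∞-topoi I: Higher sheaves*, Adv. Math. 400 (2022). arXiv:2101.02791.

[II] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left-exact localizations of ∞-topoi II: Grothendieck topologies*, J. Pure Appl. Algebra 228 (2024).

[III] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left-exact localizations of ∞-topoi III: The acyclic product*, Trans. Amer. Math. Soc. 379 (2026), no. 7. arXiv:2308.15573. Numbering follows the arXiv version.

[TM] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left exact monoidal localizations from tidy maps*, arXiv:2606.04263.

[AS] M. Anel, C. Leena Subramaniam, *Small object arguments, plus-construction, and left-exact localizations*, arXiv:2004.00731.

[F] E. Finster, *A note on left exact modalities in homotopy type theory*, unpublished note, cited in [U].

[HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.

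[RSS] E. Rijke, M. Shulman, B. Spitters, *Modalities in homotopy type theory*, Log. Methods Comput. Sci. 16 (2020), no. 1, 2:1–2:79.

[U] T. Uemura, *Homotopy type theory as a language for diagrams of ∞-logoses*, Log. Methods Comput. Sci. 22 (2026), no. 1. arXiv:2212.02444.
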